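\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Fractional coloring of triangle-free planar graphs:\\ a short proof of the exact bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that triangle-free planar graphs on $n$
vertices have fractional chromatic number at most $3-\frac{3}{n+1}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Grötzsch~\cite{Gro} proved that three colors suffice for every triangle-free
planar graph, so such a graph on $n$ vertices has an independent set of size
at least $\frac n3$. Steinberg and Tovey~\cite{ST} raised this to
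$\frac{n+1}{3}$. One cannot go further: for each $b\ge1$, a construction of
Jones~\cite{Jones} gives a triangle-free planar graph with $3b-1$ vertices and
independence number $b$.

The fractional chromatic number $\chi_f$ is at least the ratio of the number
of vertices to the independence number. It therefore comes arbitrarily close
to $3$ on Jones's graphs. Dvořák, Sereni and Volec showed that the value $3$
itself is never reached.

\begin{theorem}[Dvořák, Sereni and Volec~\cite{DSV}]\label{thm-dsv}
If $G$ is a triangle-free planar graph with $n$ vertices, then
$\chi_f(G)\le 3-\frac{1}{n+1/3}$.
\end{theorem}

Dvořák and Hu~\cite{DH} later obtained the bound $3-\frac{3}{2n+1}$, through a
considerably longer analysis of reducible configurations. The bound
$3-\frac{3}{n+1}$, which would match Jones's graphs, was proved in~\cite{DSV}
for maximum degree at most four, and was raised as a possibility for all
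degrees by Dvořák \emph{et al.}~\cite{DMMP}.

The aim of this note is to give a simpler proof of Theorem~\ref{thm-dsv}. The
statement best suited to induction turns out to be the exact one. Recall that
an $(a:b)$-coloring gives each vertex $b$ out of $a$ colors, with no color
shared by adjacent vertices.

\begin{theorem}\label{thm-main}
For every integer $b\ge1$, every triangle-free planar graph with at most
$3b+1$ vertices has a $(3b-1:b)$-coloring.
\end{theorem}

For a triangle-free planar graph $G$ with $n\ge2$ vertices, we may take
$b=\lfloor\frac{n+1}{3}\rfloor$ and get
\[
\chi_f(G)\le 3-\frac1b\le 3-\frac{3}{n+1}\le 3-\frac{1}{n+1/3}.
\]
The case $n=1$ being trivial, Theorem~\ref{thm-dsv} follows, and so do the
other two bounds above. Jones's graphs, padded with isolated vertices, show
that the first inequality is best possible for every $n\ge2$.

The proof in~\cite{DSV} rests on three earlier results: the folding lemma of
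Klostermeyer and Zhang~\cite{KZ}, the safe face lemma of Dvořák, Kawarabayashi
and Thomas~\cite{DKT}, and a strengthening of Grötzsch's theorem due to
Steinberg and Tovey~\cite{ST}. Its arXiv version combines them through linear
programming duality and estimates on vertex weights. Our argument has no
weights and imports no coloring theorem, not even Grötzsch's; it needs only
Euler's formula and basic facts on plane graphs. Two observations make it
short. First, when all faces have length five, the number of vertices is $2$
modulo $3$. We can then lower $b$ by one or two, at the cost of one missing
color at one or two vertices, and each missing color is restored by one
$3$-coloring. Second, the reductions used for this step also produce the
required $3$-colorings in a few lines. Folding the faces beforehand keeps the
only discharging argument down to a single rule.

Several ingredients are borrowed. Lemmas~\ref{lemma-fold}
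and~\ref{lemma-good} are variants of the lemmas of~\cite{KZ} and~\cite{DKT}
just mentioned, and Lemma~\ref{lemma-double} is the result of~\cite{ST}; all
three are proved here. The two reductions are those used in~\cite{DSV}.
Precoloring an outer cycle of length at most six, and adding edges inside long
faces, are devices found in Dvořák's proof~\cite{Dvo} of Grötzsch's theorem.
Combining colorings that each favor one vertex is an idea of Hilton, Rado and
Scott~\cite{HRS}, used in both~\cite{DSV} and~\cite{DH}. Finally, trading three
vertices for one unit of $b$ parallels the reductions for independent sets
in~\cite{DMMP}.

\section{Notation and auxiliary results}
\label{sec:note}

Graphs are finite and simple; parallel edges created by identifying vertices
are merged. A \emph{set coloring with $a$ colors} assigns subsets of
$[a]=\{1,\ldots,a\}$ to the vertices so that adjacent vertices get disjoint
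sets. It is an \emph{$(a:b)$-coloring} if all these sets have size $b$, and
$\chi_f(G)$ is the infimum of $a/b$ over all $(a:b)$-colorings of $G$. A
\emph{pentagon} of a plane graph is a face bounded by a $5$-cycle. In a
triangle-free graph, cycles of length four or five are induced, and a chord of
a $6$-cycle splits it into two $4$-cycles.

Our first lemma turns faces into pentagons. Note that every set coloring of
the graph $H$ that it produces yields one of $G$, each vertex taking the
colors of its image.

\begin{lemma}\label{lemma-fold}
Let $G$ be a triangle-free plane graph, and let $K$ be either empty or a cycle
bounding the outer face. By adding edges and identifying non-adjacent
vertices, never two of $K$, one can turn $G$ into a triangle-free plane graph
$H$ whose outer face is still bounded by $K$ (if $K$ is non-empty), and in
which either there are at most two vertices or every face incident with a
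vertex not on $K$ is a pentagon.
\end{lemma}
\begin{proof}
Perform such operations inside faces, other than the outer one if $K$ is
non-empty, for as long as this is possible without creating a triangle. The
process ends, since each step removes a vertex or adds an edge. Suppose that
the final graph $H$ has at least three vertices. As no identification is
possible,
\begin{itemize}
\item[$(*)$] any two non-adjacent vertices that are incident with a common
face, and are not both on $K$, are joined by a path of length three.
\end{itemize}
Hence $H$ is connected. It has no cutvertex $u$ either, as two consecutive
neighbors of $u$ in different components of $H-u$ would violate $(*)$. So
every face is bounded by a cycle. Let $v_1\ldots v_k$ bound a face $f$
incident with a vertex not on $K$.

Suppose that $k=4$, with $v_1$ not on $K$. By $(*)$, a path of length three
joins $v_1$ to $v_3$. It avoids $v_2$ and $v_4$, as $H$ is triangle-free.
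Together with an arc across $f$, it forms a closed curve separating $v_2$ from
$v_4$. In particular, $v_2$ and $v_4$ are not both on $K$, for otherwise the
outer face would lie on both sides of the curve. By $(*)$ there is a path
$v_2yzv_4$, and $y$ or $z$ lies on the curve. That vertex is equal or adjacent
to $v_1$ or $v_3$, which in each case gives a triangle.

Suppose that $k\ge6$. No edge can be added in $f$, so there are paths of
length at most two from $v_1$ to $v_4$ and from $v_2$ to $v_5$. By planarity
they share a vertex. It is not the middle vertex of both, as it would form a
triangle with $v_1v_2$. It is thus the middle vertex of one path and an end of
the other, and since $v_2v_4$ is not an edge, $v_1v_5$ is. In the same way
$v_2v_6$ is an edge. These two edges cross, a contradiction. Therefore $k=5$.
\end{proof}

Consider a pentagon $v_1v_2v_3v_4v_5$ of a triangle-free plane graph $G$ in
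which $v_1,\ldots,v_4$ have degree three, and let $x_1,\ldots,x_4$ be their
respective third neighbors. To \emph{reduce} it is to delete $v_1,\ldots,v_4$,
identify $x_2$ with $v_5$, and identify $x_3$ with $x_4$. The pentagon is
\emph{good} if the nine named vertices are distinct and the reduction creates
no loop or triangle. The reduced graph then has six fewer vertices. It is
plane, as it arises by deleting the edges $v_1x_1$, $v_2v_3$, $v_4v_5$ and
contracting the paths $x_2v_2v_1v_5$ and $x_3v_3v_4x_4$.

\begin{lemma}\label{lemma-good}
Let $G$ be a triangle-free plane graph whose outer face is bounded by a cycle
$K$ of length at most six. Suppose that there are vertices inside $K$, and
that each of them has degree at least three and is incident only with
pentagons. Then $G$ has a good pentagon whose nine named vertices lie inside
$K$.
\end{lemma}
\begin{proof}
Some induced cycle of length at most six has a vertex inside it: either $K$ or
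a $4$-cycle cut off by a chord of $K$. Choose such a cycle $C$ bounding a
minimal disk, and let $I$ be the set of vertices inside $C$. Since $C$ is
induced, the subgraph drawn in this disk is $D=G[V(C)\cup I]$, and every face
inside $C$ is incident with a vertex of $I$ and so is a pentagon. Moreover,
\begin{itemize}
\item[$(**)$] no cycle of length four or six in $D$ meets $I$.
\end{itemize}
Indeed, a shortest such cycle would be induced, and by the choice of $C$ it
would have no vertex inside. It would then bound a face that is not a
pentagon.

Let there be $m$ edges and $p$ faces inside $C$, so that $5p=2m+|C|$ and, by
Euler's formula, $|I|-m+p=1$. Give each $v\in I$ the charge $10-3d(v)-3t(v)$,
where $d(v)$ is its degree and $t(v)\le3$ is its number of neighbors on $C$.
The total charge is
\[
10|I|-6m=10-2|C|\ge-|C|/3.
\]
Each $v\in I$ shares its charge equally among its $d(v)$ incident faces, which
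thus receive
\[
\frac{10-3t(v)}{d(v)}-3\le\frac13-t(v)
\]
each. Call $v$ \emph{free} if $d(v)=3$ and $t(v)=0$. A free vertex gives $1/3$
to each incident face, and any other vertex of $I$ gives at most $-1/2$.

Take a face inside $C$ that meets $C$ and has $j\ge0$ edges on $C$. Its
boundary has at most $4-j$ vertices in $I$ and at least two edges between $I$
and $C$, so it receives at most $(4-j)/3-2<-j/3$. Together, these faces receive
less than $-|C|/3$. Hence some pentagon with all its vertices in $I$ receives
a positive charge. As $3\cdot\frac13-2\cdot\frac12=0$, at least four of its
vertices are free. Label it $v_1\ldots v_5$ with $v_1,\ldots,v_4$ free; then
$x_1,\ldots,x_4\in I$.

This pentagon is good. The nine vertices are distinct, since $D$ has no
triangle and no $4$-cycle meeting $I$. No edge joins $\{x_2,v_5\}$ to
$\{x_3,x_4\}$: the edges $v_5x_4$, $v_5x_3$, $x_2x_3$ and $x_2x_4$ would close
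cycles of length $3$, $4$, $4$ and $6$, respectively, the last one being
$x_2v_2v_1v_5v_4x_4$. So a loop or triangle in the reduced graph would come
from a path of length one or three in $G-\{v_1,\ldots,v_4\}$ joining $x_2$ to
$v_5$, or $x_3$ to $x_4$. Such a path lies in $D$ because its ends are in $I$.
With $x_2v_2v_1v_5$ or $x_3v_3v_4x_4$, it forms a cycle excluded by $(**)$.
\end{proof}

\section{Proofs}

We begin by extending colorings over a good pentagon.

\begin{lemma}\label{lemma-extend}
Let $G'$ be obtained from $G$ by reducing a good pentagon, and let $a\le3c$.
Every $(a:c)$-coloring $\varphi$ of $G'$, viewed as a coloring of
$G-\{v_1,\ldots,v_4\}$, extends to a set coloring of $G$ with $a$ colors in
which each of the pairs $\{v_1,v_2\}$ and $\{v_3,v_4\}$ has $a-c$ colors in
total and no vertex has more than $c$.
\end{lemma}
\begin{proof}
Let $A=\varphi(x_2)=\varphi(v_5)$ and $B=\varphi(x_3)=\varphi(x_4)$. The sets
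$[a]\setminus A$ and $[a]\setminus B$ have size $a-c\le2c$. Partition
$[a]\setminus A$ into sets $\varphi(v_1)$ and $\varphi(v_2)$ of size at most
$c$, putting $\varphi(x_1)\setminus A$ into $\varphi(v_2)$. Then partition
$[a]\setminus B$ into sets $\varphi(v_3)$ and $\varphi(v_4)$ of size at most
$c$, putting $A\setminus B$ into $\varphi(v_3)$ and $\varphi(v_2)\setminus B$
into $\varphi(v_4)$. This is possible as $A$ and $\varphi(v_2)$ are disjoint
and have size at most $c$. Adjacent vertices now have disjoint sets.
\end{proof}

The case $a=3$, $c=1$ gives the colorings that will restore missing colors.

\begin{lemma}[Steinberg and Tovey~\cite{ST}]\label{lemma-double}
Let $v$ be a vertex of degree at most three in a triangle-free planar graph
$G$. Then $G$ has a set coloring with three colors in which $v$ gets two
colors and every other vertex gets one.
\end{lemma}
\begin{proof}
We first show, by induction on the number of vertices, that a triangle-free
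plane graph whose outer face is bounded by a $6$-cycle $K$ has a $3$-coloring
using only two colors on $K$. By Lemma~\ref{lemma-fold}, we may assume that
the vertices inside $K$ are incident only with pentagons. If there are no such
vertices, the graph is bipartite. If one of them has degree at most two, color
the rest by induction and give it a color missing from its neighbors.
Otherwise, reduce the good pentagon given by Lemma~\ref{lemma-good}, which
leaves $K$ intact, and apply induction and Lemma~\ref{lemma-extend}.

Now draw $G$ in the plane. Attaching leaves if needed, assume that $v$ has
exactly three neighbors; they are pairwise non-adjacent. Join every two of
them by a new path of length two drawn alongside their edges to $v$, and
delete $v$. The result is triangle-free, and the new $6$-cycle bounds a face,
which we take as the outer one. The coloring found above gives the three
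neighbors the same color, and $v$ takes the other two.
\end{proof}

Everything is in place for the main induction.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We use induction on $b$. Let $G$ be a triangle-free plane graph with
$n\le3b+1$ vertices. If $n\le2$, the claim holds because $3b-1\ge2b$. So by
Lemma~\ref{lemma-fold} with $K$ empty, we may assume that all faces are
pentagons. If there are $p$ of them, then Euler's formula gives $n=2+3p/2$.
Thus $n\equiv2\pmod3$, and so $5\le n\le3b-1$. In particular, $b\ge2$.

Suppose that $G$ has a vertex $v$ of degree two, and set $c=b-1$. The graph
$G-v$ has at most $3c+1$ vertices, so it has a $(3c-1:c)$-coloring. Give $v$
any $c-1$ colors missing from its two neighbors.

Otherwise $G$ has minimum degree at least three, and Lemma~\ref{lemma-good}
provides a good pentagon. Then $n\ge9$ and $b\ge4$; set $c=b-2$. The reduced
graph has $n-6\le3c+1$ vertices, so it has a $(3c-1:c)$-coloring. Extend it by
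Lemma~\ref{lemma-extend}. In each of the pairs $\{v_1,v_2\}$ and
$\{v_3,v_4\}$, one vertex gets $c$ colors and the other gets $c-1$.

In both cases, $G$ has a set coloring with $3c-1$ colors in which $b-c$
vertices, all of degree at most three, have $c-1$ colors, while the others
have $c$. For each of these $b-c$ vertices, add the coloring of
Lemma~\ref{lemma-double} that favors it, using three new colors each time.
There are now $3c-1+3(b-c)=3b-1$ colors, and every vertex has exactly $b$ of
them.
\end{proof}

\end{document}
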